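\documentclass[aps,amsmath,amssymb]{revtex4}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Universal Maps and Fractal Structures in Weak Interactions of Three or More Solitary Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weak interactions of $N$ solitary waves are studied for generalized nonlinear Schr\"odinger (GNLS) equations, whose nonlinearity enters through one parameter $\varepsilon$. The universal map known for two waves is proved for any $N$ near periodic trains, with error $O(|\varepsilon|^{1/3})$. The sign of $\varepsilon$ in the map becomes the sign of $\varepsilon\kappa$, where the explicit constant $\kappa$ can be negative if $N\ge3$. For three waves, a second universal map is obtained without assuming that $\varepsilon$ is small. It shows that the exit velocities of the reduced equations are singular on a Cantor set for all $\varepsilon$ outside a discrete set. This includes every negative $\varepsilon$, for which two waves show no fractal. Exact scaling laws are derived, and every finite part of these structures is shown to occur in the GNLS equations.
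\end{abstract}

\maketitle

Solitary waves that travel side by side exchange momentum and power through their tails. These weak interactions matter wherever waves come in trains, as in optical fibers \cite{HK}. In the integrable NLS equation, two waves obey the Karpman-Solov'ev equations \cite{KS} and $N$ waves obey the complex Toda chain \cite{CTC}. Without integrability, the outcome can depend on the initial conditions in a fractal way, both in collisions \cite{strong} and in weak interactions \cite{Dmitriev}. For two GNLS waves, Zhu and Yang derived an ODE model with one parameter $\varepsilon$ \cite{ZY}. Zhu, Haberman and Yang reduced this model, by formal asymptotics for $|\varepsilon|\ll1$, to a parameter-free map \cite{ZHY08}. Their later study of the map \cite{ZHY09}, like the simulations in \cite{ZY}, found fractals only for $\varepsilon>0$. Fractal scattering of three solitons has been seen numerically in a perturbed sine-Gordon equation \cite{DKK}, but we know of no map, and no proof of fractal scattering, for more than two GNLS waves.

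In this letter, we treat any number of waves and prove four results. Result (I) justifies the reduced ODEs. Result (II) extends the map of \cite{ZHY08} to $N$ waves, with an error bound, and shows that the condition $\varepsilon>0$ is special to $N=2$. Result (III) gives a universal map and scaling laws for three waves at finite $\varepsilon$. Result (IV) shows that three identical waves released from rest scatter fractally for either sign of $\varepsilon$.

We work with the equations
\begin{equation}\label{GNLS}
iU_t+U_{xx}+f(U)=0,\qquad f(U)=F(|U|^2)U .
\end{equation}
Here $F$ is real, and $f$, as a map of the plane, has a locally Lipschitz derivative with $f'(0)=0$. We assume that there are even positive solitary-wave profiles $\Phi(x;\beta)$, smooth in $\beta$ with exponentially decaying derivatives. Their tails are $\Phi\sim ce^{-\sqrt\beta|x|}$, and their power $P=\int\Phi^2dx$ is assumed to satisfy $P_\beta>0$. Fix $\beta$ and put
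\begin{equation}
\mu=1+\varepsilon=P/(2\beta P_\beta)>0 .
\end{equation}
For example, $f=|U|^kU$ with $1\le k<4$ gives $\mu=k/(4-k)$, so $\varepsilon<0$ for $k<2$.

A train is a sum $U_*=\sum_{j=1}^NU_j$ of waves $U_j=\Phi(x-\xi_j;\beta_j)e^{iV_j(x-\xi_j)/2+i\phi_j}$. For a large reference spacing $d$, let $\eta=e^{-\sqrt\beta d/2}$, $\omega=\eta(16\beta^{3/2}c^2/P)^{1/2}$ and $\tau=\omega t$. The pair of waves $j$ and $j+1$ is described by
\begin{equation}\label{vars}
\begin{aligned}
Y_j&=\zeta_j+i\psi_j=-\sqrt\beta\,(\xi_{j+1}-\xi_j-d)+i(\phi_{j+1}-\phi_j),\\
\omega\dot Y_j&=-\sqrt\beta\,(V_{j+1}-V_j)+i(\beta_{j+1}-\beta_j),
\end{aligned}
\end{equation}
and initially we take $\sum V_j=\sum(\beta_j-\beta)=0$. The reduced equations are
\begin{equation}\label{ODE}
\ddot Y_j=J\!\left(e^{Y_j}-\tfrac12e^{Y_{j-1}}-\tfrac12e^{Y_{j+1}}\right),\qquad J(z)=z+i\varepsilon\Ima z,
\end{equation}
for $1\le j<N$, where terms with index $0$ or $N$ are absent. For $N=2$ this is the model of \cite{ZY}.

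To justify Eq. (\ref{ODE}) we use the modulation method \cite{Weinstein,MMT}, which Holmer and Lin applied to symmetric pairs of cubic solitons \cite{HL}. Let $\langle a,b\rangle=\Rea\int a\bar b\,dx$, let $\|\cdot\|$ be the $H^1$ norm, and write Eq. (\ref{GNLS}) as $iU_t=\mathcal H'(U)$. Starting from an exact train, put $U=U_*+\tilde U$, and fix the parameters by requiring $\langle i\tilde U,\partial_pU_*\rangle=0$ for every parameter $p$. We argue as long as $\|\tilde U\|\le\eta$, $\zeta_j=O(1)$ and $V_j,\beta_j-\beta=O(\eta)$.

A single wave satisfies $\mathcal H'(U_j)=i\sum_pp_f\,\partial_pU_j$, where the free rate $p_f$ is $V_j$ for $\xi_j$, $\beta_j+V_j^2/4$ for $\phi_j$, and zero otherwise. Differentiate the orthogonality conditions in $t$, and use the $p'$-derivative of this identity to cancel the leading terms linear in $\tilde U$. This gives
\begin{equation}\label{mod}
\sum_p(p_t-p_f)\left[\langle i\partial_pU_*,\partial_{p'}U_*\rangle+o(1)\right]
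=-\Big\langle f(U_*)-\sum_jf(U_j),\partial_{p'}U_*\Big\rangle+\mathcal E ,
\end{equation}
where $\mathcal E$ denotes any quantity of size $O(\|\tilde U\|^2)+o(\eta^2)$ as $d\to\infty$. Up to $o(1)$, the matrix on the left has only the entries $P_\beta/2$ at $(\beta_j,\phi_j)$ and $-P/4$ at $(V_j,\xi_j)$, and their antisymmetric partners. The difference $f(U_*)-\sum f(U_j)$ is $O(\eta^2)$ pointwise, so $p_t-p_f=O(\eta^2)$. Near $\xi_j$ this difference is $f'(U_j)(U_{j-1}+U_{j+1})+o(\eta^2)$. Since $\int f(\Phi)e^{\sqrt\beta x}dx=2\sqrt\beta c$, dominated convergence yields
\begin{equation}\label{Vbeta}
\tfrac14PV_{j,t}=-\partial_{\xi_j}W+\mathcal E,\qquad
\tfrac12P_\beta\beta_{j,t}=\partial_{\phi_j}W+\mathcal E,\qquad
W=-2\sqrt\beta c^2\eta^2\sum_je^{\zeta_j}\cos\psi_j .
\end{equation}
These are Eqs. (\ref{ODE}) with errors $\mathcal E/\eta^2$. They also show that $H_e=\sum[PV_j^2/8-P_\beta(\beta_j-\beta)^2/4]+W$ changes at the rate $\eta\mathcal E$.

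Now expand the conserved functional $\mathcal A=\mathcal H+\frac\beta2\int|U|^2dx$ about $U_*$. The linear term is $o(\eta^2)$, because $\mathcal A'(U_j)$ is a combination of the $i\partial_pU_j$. Up to $o(\eta^2)$, each pair of neighbors contributes $\langle f(U_j),U_{j+1}\rangle$ to the quadratic part of $\mathcal A(U_*)$, and $-2$ times this to the nonlinear part. Hence
\begin{equation}
\mathcal A(U)=N\mathcal A(\Phi)+H_e+\tfrac12\langle\mathcal A''(U_*)\tilde U,\tilde U\rangle+o(\eta^2).
\end{equation}
When $P_\beta>0$, the quadratic form is at least a positive constant times $\|\tilde U\|^2$ under our orthogonality conditions. This is known for one wave \cite{Weinstein}, and passes to well-separated waves by a partition of unity \cite{MMT}. Thus $\|\tilde U\|^2\le o(\eta^2)+C\eta\int_0^t\|\tilde U\|^2dt'$, and Gronwall's inequality gives $\|\tilde U\|=o(\eta)$ for $t=O(1/\eta)$. Then $\mathcal E=o(\eta^2)$, and continuous dependence for Eq. (\ref{ODE}) keeps the parameters in the assumed range. We have proved:

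\medskip\noindent
(I) \emph{Let a solution of Eq. (\ref{ODE}) exist on a compact interval starting at $\tau=0$, and let $U(x,0)$ be the corresponding train. As $d\to\infty$, $\|U-U_*\|=o(\eta)$ on this interval, and the quantities (\ref{vars}) converge uniformly to that solution. This holds uniformly over compact families of solutions.}
\medskip

Next we derive the map for $|\varepsilon|\ll1$. At $\varepsilon=0$, Eq. (\ref{ODE}) is the complex Toda chain, whose generic solution is \cite{Moser}
\begin{equation}\label{Toda}
e^{Y_j}=-\frac{2D_{j-1}D_{j+1}}{D_j^2},\qquad
D_j=\sum_{\alpha_1<\dots<\alpha_j}e^{\theta_{\alpha_1}+\dots+\theta_{\alpha_j}}\prod_{k<k'}(\lambda_{\alpha_k}-\lambda_{\alpha_{k'}})^2 .
\end{equation}
Here $D_0=1$, the constants $\lambda_1,\dots,\lambda_N$ are distinct and sum to zero, and $\dot\theta_\alpha=\lambda_\alpha$. The $\lambda_\alpha$ and the differences of the $\theta_\alpha$ are local coordinates. The energy is $\sum\lambda_\alpha^2$, and the Hamiltonian flow of $\lambda_\alpha$ translates $\theta_\alpha$ alone, up to a common shift. We call a time a \emph{pole} if one $D_j$ has a simple zero there and the others do not vanish. Zhu and Yang observed that two-wave fractals grow out of such singularities \cite{ZY}. We fix a reference solution (\ref{Toda}) that is regular at $\tau=0$ and has only poles as real singularities. We consider initial conditions within $O(\delta)$ of it, where $\delta=|\varepsilon|^{1/3}$.

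Near a zero of $D_j$, introduce
\begin{equation}
w=e^{-Y_j/2},\qquad h=\tfrac12\dot Y_j^2-e^{Y_j},\qquad X_{j\pm1}=Y_{j\pm1}+\tfrac12Y_j,
\end{equation}
and $X_k=Y_k$ for $|k-j|>1$. With a suitable sign of $w$, Eq. (\ref{ODE}) becomes
\begin{equation}\label{reg}
\dot w=\sqrt{\frac{1+hw^2}2},\qquad
\dot h=\dot w\,(e^{X_{j-1}}+e^{X_{j+1}})+S+O(\varepsilon),\qquad
S=-2i\varepsilon\frac{\dot w}{w}\Ima w^{-2},
\end{equation}
while $\ddot X$ is a holomorphic function of $(w,X)$ plus $O(\varepsilon)$. By Eqs. (\ref{Toda}) and (\ref{reg}), the reference solution is regular in the variables $\mathbf z=(w,h,X,\dot X)$. The only singular term is $S$.

Fix a short interval around the pole, and let $\hat{\mathbf z}$ be the Toda solution that agrees with $\mathbf z$ at its left end. The pole of $\hat{\mathbf z}$ is in general complex. We shift time so that it lies at $\tau=ia$, and assume that $|a|$ is comparable to $\delta$. With $\chi=|\tau-ia|$, we have $\hat w=(\tau-ia)[1+O(\chi^2)]/\sqrt2$.

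As long as $|w|\ge|\hat w|/2$, we have $S=O(\varepsilon\chi^{-3})$. Its integral $I(\tau)$ from the left end is then $O(\varepsilon\chi^{-2})$ for $\tau\le0$, and $O(\delta)$ throughout. Subtract $I$ from the $h$ component of $\mathbf z-\hat{\mathbf z}$. By Gronwall's inequality, what remains is $O(\delta^2+\delta\max(\tau,0))=O(\delta\chi)$. Hence $w/\hat w$ and $\dot w/\dot{\hat w}$ are $1+O(\delta)$, our assumption on $w$ persists across the interval, and
\begin{equation}
S=-8i\varepsilon\,a\tau(\tau+ia)\chi^{-6}+O(\varepsilon\delta\chi^{-3})+O(\varepsilon\chi^{-1}).
\end{equation}
The errors have integral $O(\delta^2)$, and the main term integrates over the real line to
\begin{equation}\label{kick}
\Delta h=-i\pi\varepsilon\sgn(a)/a^2 .
\end{equation}
So $I$ differs from a step of height $\Delta h$ at $\tau=0$ by $O(|\varepsilon|\chi^{-2}+\delta^2)$, which again has integral $O(\delta^2)$. Apply Gronwall's inequality once more. At the right end, $\mathbf z$ is within $O(\delta^2)$ of the Toda solution obtained by adding $\Delta h$ to $h$ at $\tau=0$. During this close approach $e^{\zeta_j}$ peaks near $2/a^2$, and $\psi_j$ slips by about $-2\pi\sgn a$. Between poles, the perturbation contributes only $O(\varepsilon)$.

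Let $\tau_0,\tau_1,\dots$ be the successive poles, and let $a_n$ be the value of $a$ at $\tau_n$. Pole times depend holomorphically on the Toda data, and all deviations from the reference solution are $O(\delta)$. Linearization therefore gives
\begin{equation}\label{general}
a_n=a_n^0-\pi\varepsilon\sum_{k<n}\Rea\!\left(\frac{\partial\tau_n}{\partial h_k}\right)\frac{\sgn a_k}{a_k^2}+O(\delta^2).
\end{equation}
Here $a_n^0$ is the value for the same initial conditions at $\varepsilon=0$. The derivative is taken on the reference solution at its $k$-th pole, with $w,X,\dot X$ fixed. Equation (\ref{general}) holds for any fixed number of poles, as long as the $|a_k|/\delta$ stay away from zero.

Suppose now that the reference solution is periodic, with $e^{\lambda_\alpha T}$ independent of $\alpha$, and has one pole per period $T$. At this pole put
\begin{equation}\label{kappa}
\rho_\alpha=\frac{\partial D_j/\partial\theta_\alpha}{\dot D_j},\qquad
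\kappa=-\frac T2\Rea\sum_\alpha\rho_\alpha^2 ,
\end{equation}
so that $\sum\lambda_\alpha\rho_\alpha=1$. A small change $\Delta\lambda$ adds $T\Delta\lambda_\alpha$ to $\theta_\alpha$ in each period. To first order, it therefore changes $\tau_{n+1}-\tau_n$ by $-T\sum\rho_\alpha\Delta\lambda_\alpha$. In particular, $a_n^0$ is affine in $n$ up to $O(\delta^2)$.

To find the $\Delta\lambda$ caused by $\Delta h$, note that the kinetic energy is $\dot Y_j^2/2$ plus a quadratic form in $\dot X$. So the symplectic form is $dw\wedge dh/\dot w$ plus a form in $(X,\dot X)$ alone. At $w=0$, the direction $\partial/\partial h$ is thus parallel to the Hamiltonian vector field of $w$, hence of $D_j$. It follows that $\Delta\lambda_\alpha\propto\{\lambda_\alpha,D_j\}\propto\rho_\alpha$. The energy changes by $\Delta h$, which fixes $\Delta\lambda_\alpha=\rho_\alpha\Delta h/2$. Since $\Delta h$ does not move the pole at which it acts, $\Rea(\partial\tau_n/\partial h_k)=(n-k)\kappa$. For $\kappa\ne0$, let
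\begin{equation}\label{scale}
Q_n=(\pi|\varepsilon\kappa|/2)^{-1/3}a_n,\qquad M_n=(Q_n-Q_{n-1})/2,
\end{equation}
with $a_{-1}=2a_0^0-a_1^0$. The second difference of Eq. (\ref{general}) then gives:

\medskip\noindent
(II) \emph{For any $N$, take initial conditions within $O(|\varepsilon|^{1/3})$ of a periodic Toda solution with one pole per period and $\kappa\ne0$. For any fixed number of close approaches, and as long as the $Q_n$ stay away from zero, Eq. (\ref{ODE}) obeys}
\begin{equation}\label{map1}
M_{n+1}=M_n-\frac{\sgn(\varepsilon\kappa Q_n)}{Q_n^2}+O(|\varepsilon|^{1/3}),\qquad Q_{n+1}=Q_n+2M_{n+1}.
\end{equation}

For $N=2$, $\rho_\alpha=1/(2\lambda_\alpha)$ is imaginary, so $\kappa>0$ and we recover the map of \cite{ZHY08}. For $N=3$, take
\begin{equation}
\lambda=(i,0,-i),\qquad (e^{\theta_1},e^{\theta_2},e^{\theta_3})=(\xi,\,-2-i,\,(1+i)/\xi),\qquad \xi=e^{i(\tau-\tau_0)} .
\end{equation}
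Then $D_1=(\xi-1)(\xi-1-i)/\xi$ has one simple real zero per period $2\pi$. The zeros of $D_2$ satisfy $\xi^2-B\xi+1+i=0$ with $B=4(3+i)/5$. If $|\xi|=1$, this equation and its conjugate give $[(1-i)B-\bar B]\xi=1$. That is impossible, because $|(1-i)B-\bar B|=4\sqrt2/5$. Here $\rho=(1,-2-i,1+i)$, so $\kappa=-4\pi<0$.

For $N>3$, add further distinct $\lambda_\alpha\in i\mathbb Z$ with $1\gg|e^{\theta_4}|\gg|e^{\theta_5}|\gg\cdots$, and subtract the mean of the $\lambda_\alpha$, which leaves $Y$ unchanged. Then $D_1$ and $D_2$ barely change, and each later $D_j$ is dominated by one term. A small complex time shift makes the zero of $D_1$ real again. So $\kappa<0$ occurs for every $N\ge3$.

When $\varepsilon\kappa>0$, the limiting map has the fractal described in \cite{ZHY09}. Indeed, on the line $Q_0=M_0$, suppose that on some interval $Q_0,\dots,Q_{n-1}$ have fixed signs, while all later $Q_k$ tend to $-\infty$ at the left end and to $+\infty$ at the right end. This is true of the whole line for $n=0$. As $Q_n\to0^\mp$, all later $Q_k$ tend to $\pm\infty$. So the subintervals before the first zero and after the last zero of $Q_n$ inherit the property, and every finite sequence of signs occurs. Any $(Q_0,M_0)$ can be reached by a small complex shift and rescaling of time in the reference solution. Hence, for each $n$ and all small $|\varepsilon|$ with $\varepsilon\kappa>0$, Eq. (\ref{ODE}) realizes all $2^n$ sequences of phase slips in a region of width $O(|\varepsilon|^{1/3})$. For $N\ge3$ this happens with $\varepsilon<0$.

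Result (II) gives only finite depth at a fixed $\varepsilon$. We now show that three waves produce a true fractal at fixed $\varepsilon$, small or not. A near-collision of one pair ejects the middle wave at high speed. This wave reaches the third one with a phase that winds logarithmically in the speed, and suitable phases cause another near-collision. Repeated ejections of this kind were used in celestial mechanics by Mather and McGehee \cite{MM}, and the coordinates below follow McGehee and Devaney \cite{McGehee}.

Let $N=3$ and $Z=Y_2+Y_1/2$, so that $\ddot Z=\frac34J(e^{Y_2})$. Equation (\ref{ODE}) conserves
\begin{equation}\label{H}
H=\tfrac12[\dot Y_1]+\tfrac23[\dot Z]-\Rea(e^{Y_1}+e^{Y_2}),\qquad [z]=(\Rea z)^2-(\Ima z)^2/\mu .
\end{equation}
It is invariant under conjugation, exchange of the two pairs, and the scaling $Y_j(\tau)\to Y_j(k\tau)+2\ln k$. Put $r=e^{-\zeta_1/2}$, $\psi=\psi_1$, $u+iv=r\dot Y_1$, $E=e^Z$ and $d\sigma=d\tau/r$. With $G=J(Ee^{-i\psi/2})$, we get the analytic system
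\begin{equation}\label{blow}
\begin{gathered}
r_\sigma=-\tfrac12ur,\qquad \psi_\sigma=v,\qquad (u+iv)_\sigma=J(e^{i\psi})-\tfrac12u(u+iv)-\tfrac12r^3G,\\
E_\sigma=r\dot ZE,\qquad \dot Z_\sigma=\tfrac34r^2G .
\end{gathered}
\end{equation}

When $r=0$ or $E=0$, the variables $(\psi,u,v)$ obey the two-wave equation $\ddot Y=J(e^Y)$. We need only its zero-energy orbits. They lie on the surface $\mathcal M$: $u^2-v^2/\mu=2\cos\psi$, with $\psi$ taken modulo $2\pi$, where
\begin{equation}\label{surf}
\psi_\sigma=v,\qquad v_\sigma=\mu\sin\psi-uv/2,\qquad u_\sigma=-v^2/(2\mu).
\end{equation}
The equilibria are two saddles $S_\pm$ at $\psi=v=0$, $u=\pm\sqrt2$. The exponents at $S_+$ are $l/\sqrt2$ and $-(l+1)/\sqrt2$, where $l(l+1)=2\mu$, that is,
\begin{equation}
l=(\sqrt{9+8\varepsilon}-1)/2 .
\end{equation}
On all other orbits $u$ decreases strictly, so an orbit either converges to a saddle or enters $u<-\sqrt2$. In the second case it \emph{escapes}. Indeed, $d\dot\zeta/d\zeta=e^{\zeta/2}\cos\psi/u$, so all later change of $\dot\zeta$ is at most $2e^{\zeta/2}/|u|<|\dot\zeta|$. Then $e^\zeta$ decays exponentially, and by zero energy $Y(\tau)$ approaches a straight line of slope $-\nu(1\pm i\sqrt\mu)$ with $\nu>0$.

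The two unstable branches $\Gamma_\pm$ of $S_+$ are conjugate to each other. We call $\varepsilon$ \emph{critical} if they end at $S_-$; otherwise they escape. Let $\Gamma_+$ be the branch that starts with $v>0$, and let it cross $u=0$ at $(\psi,v)=(\psi^*,v^*)$. By time reversal, the stable branches of $S_-$ cross $u=0$ at $(\psi^*,-v^*)$ and $(-\psi^*,v^*)$. So criticality requires $v^*=0$ or $\psi^*\in\pi\mathbb Z$.

On $\Gamma_+$, $v$ cannot vanish for $0<\psi<\pi$, where $v=0$ gives $v_\sigma>0$, nor where $\cos\psi<0$. So for $\psi<3\pi/2$,
\begin{equation}
\frac{du}{d\psi}=-\frac{\sqrt{u^2-2\cos\psi}}{2\sqrt\mu},\qquad u^2\approx2-\frac{\psi^2}{l+1}\quad(\psi\to0).
\end{equation}
The solution increases strictly with $\mu$: this holds near $\psi=0$, and at a first crossing the slopes would have the wrong order. For $\mu=1$ and $\mu=3$ the solutions are $\sqrt2\cos(\psi/2)$ and $\sqrt2\cos^{3/2}(\psi/3)$. A solution with $\mu<3$ cannot vanish exactly at $3\pi/2$, since then $u\approx(2/9\mu)^{1/2}(3\pi/2-\psi)^{3/2}$ would again violate the ordering. Hence $0<\psi^*<\pi$ for $\mu<1$, and $\pi<\psi^*<3\pi/2$ for $1<\mu<3$, with $v^*>0$ in both cases. So the only critical value in $-1<\varepsilon<2$ is $\varepsilon=0$.

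Moreover, the critical values are discrete. They form a closed set, since escape is an open condition. Near a critical value, $\Gamma_+$ either lies on the local stable manifold of $S_-$ or leaves along an unstable branch into $u<-\sqrt2$. So the nearby critical values are the zeros of an analytic function of $\mu$. Their accumulation points thus form an open and closed proper subset of $\mu>0$, which must be empty. From now on $\varepsilon$ is noncritical.

Incoming orbits are defined by
\begin{equation}\label{inc}
y_\vartheta(\tau)=(1+i\sqrt\mu)\tau+i\vartheta+\int_{-\infty}^\tau(\tau-\tau')J\big(e^{y_\vartheta(\tau')}\big)d\tau' .
\end{equation}
For large negative $\tau$ this is a contraction, and the integral and its $\vartheta$-derivative are $O(e^\tau)$. Thus $\vartheta$ is a coordinate on a circle of $\mathcal M$ transverse to the flow. By the escape property in reversed time, every orbit that has $u>\sqrt2$ somewhere is a $y_\vartheta$, up to the symmetries. In particular, one value $\vartheta_c$ modulo $2\pi$ gives a stable branch of $S_+$.

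On the open set where $y_\vartheta$ escapes, define
\begin{equation}\label{R}
R(\vartheta)=-\lim_{\tau\to\infty}\Rea\dot y_\vartheta(\tau)>0 .
\end{equation}
This function is continuous and $2\pi$-periodic, and it depends only on $\varepsilon$. It takes the value $1$. To see this, note that an orbit through $(\psi,u)=(\pi,0)$ has $\zeta$ even in time. If it ended at $S_-$, it would start at $S_+$ and $\varepsilon$ would be critical. So it comes in and escapes at the same speed.

We return to the full system (\ref{blow}). The points with $r=0$, $(\psi,u,v)=S_+$ and arbitrary $(E,\dot Z)$ form a manifold of equilibria. Its normal exponents are $-1/\sqrt2$, $-\sqrt2$, $-(l+1)/\sqrt2$ and $l/\sqrt2$. We use the following standard facts about orbits that start near a point of such a normally hyperbolic manifold \cite{Fenichel}. Those that stay near it converge to an equilibrium, and they form a hypersurface $b=0$ with $db\ne0$. The others leave through $|b|=b_*$, for a small fixed $b_*$. An orbit that stays during $0\le\sigma\le\sigma_*$ lies within $C(e^{-\gamma\sigma}+e^{-\gamma(\sigma_*-\sigma)})$ of the manifold, for some $\gamma>0$.

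We may take $b$ analytic, because the integral equation for orbits converging to an equilibrium is analytic in its data. Then $b_\sigma=\Lambda b$, where $\Lambda$ is analytic and equals $l/\sqrt2$ on the equilibria. A solution with $b=0$ is a \emph{collision}: $\zeta_1\to\infty$ at a finite $\tau$, while $Z$ tends to a finite limit $Z_0$.

Consider initial conditions that depend analytically on a parameter $s$. We call $s_0$ a \emph{singular point} if its solution ends in a collision of either pair, and $b(s)$, evaluated at a fixed time shortly before, is not identically zero near $s_0$. Let $m$ be the order of its zero. By symmetry we may assume that the first pair collides. Below, $s$ tends to $s_0$ from one side.

The orbit leaves through $|b|=b_*$ at a time $\sigma_*\to\infty$, with some value $r=r_*(s)$. We have $[\ln(|b|r^l)]_\sigma=\Lambda-lu/2$, and the right side vanishes on the equilibria. By the distance bound and dominated convergence, its integral over the passage has a finite limit. Hence
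\begin{equation}\label{rstar}
r_*\sim\mathrm{const}\cdot|s-s_0|^{m/l}.
\end{equation}
The same bound shows that $(\psi,u,v)$ at the exit converges to a point of $\Gamma_+$ or $\Gamma_-$. Since $r$ decays exponentially, $Z\to Z_0$ there and $\dot Z$ stays bounded.

Put the origin of time at the exit, and apply the scaling with $k=r_*=e^{-L}$. In the new variables,
\begin{equation}
Z(0)=Z_0-3L+o(1),\qquad \dot Z(0)=O(e^{-L}),\qquad H=O(e^{-2L}).
\end{equation}
On compact intervals $Y_1$ converges to the escaping solution on $\Gamma_\pm$. After conjugating if necessary, this solution approaches a line $-\nu(1+i\sqrt\mu)\tau+Y_\infty$. In the original units, the pair is thus ejected at speed $V=\nu/r_*$.

Next we follow the flight of the middle wave. While $\zeta_2\le-L$ and $\tau=O(L)$, we have $\ddot Z=O(e^{-L})$, so $\dot Z=O(Le^{-L})$ and $Z=Z_0-3L+o(1)$. After a fixed time, $\dot\zeta_1$ stays below $-\nu/2$, because the remaining force has a small integral. So $\zeta_2=\Rea Z-\zeta_1/2$ reaches $-L$ at a time $\tau'=O(L)$, and $\zeta_1(\tau')=-4L+O(1)$. Dominated convergence in $\int_0^{\tau'}\ddot Y_1d\tau$ and $\int_0^{\tau'}\tau\ddot Y_1d\tau$ gives
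\begin{equation}
\dot Y_1(\tau')\to-\nu(1+i\sqrt\mu),\qquad Y_1(\tau')-\tau'\dot Y_1(\tau')\to Y_\infty .
\end{equation}

The flight is long, so the phase needs a better estimate, and Eq. (\ref{H}) supplies it. Let $\Theta(z)=\Ima z-\sqrt\mu\Rea z$, so that $[z]=-\Theta(z)(\Ima z+\sqrt\mu\Rea z)/\mu$. At $\tau'$, Eq. (\ref{H}) gives $[\dot Y_1]=O(e^{-L})$. Hence $\Theta(\dot Y_1)=O(e^{-L})$ and $\Theta(Y_1)\to\Theta(Y_\infty)$. For $Y_2=Z-Y_1/2$ at $\tau'$, we conclude that
\begin{equation}\label{arrive}
\dot Y_2\to\tfrac\nu2(1+i\sqrt\mu),\qquad \Theta(\dot Y_2)=O(Le^{-L}),\qquad
\Theta(Y_2)=3\sqrt\mu\,L+\mathrm{const}+o(1).
\end{equation}

Rescale once more with $k=2/\nu$, so that the unit of speed is $V/2$. Choose the origin of time where the tangent line to $Y_2$ at $\tau'$ has zero real part. By Eq. (\ref{arrive}), this line is $[1+i\sqrt\mu+o(1)]\tau+i\vartheta+o(1)$, where
\begin{equation}\label{theta}
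\vartheta=\vartheta_0+3\sqrt\mu\,\ln V
\end{equation}
for a constant $\vartheta_0$. Let $\tilde Z=Y_1+Y_2/2$, which obeys $\ddot{\tilde Z}=\frac34J(e^{Y_1})$ and starts with velocity $-\frac32(1+i\sqrt\mu)+o(1)$. As long as $\Rea\tilde Z$ decreases and $\zeta_2$ exceeds its starting value, $e^{\zeta_1}=O(e^{-4L})$. This force is negligible over times $O(L)$. So $Y_2$ satisfies the integral equation (\ref{inc}) with the tangent line as its free term, lower limit $\tau'\to-\infty$, and an error $o(1)$.

Take any sequence $s\to s_0$ along which $\vartheta$ converges modulo $2\pi$. The contraction estimate for large negative $\tau$, followed by continuous dependence, gives
\begin{equation}\label{conv}
(Y_2,\dot Y_2)\to(y_\vartheta,\dot y_\vartheta),\qquad e^{\tilde Z}\to0,\qquad \dot{\tilde Z}\to-\tfrac32(1+i\sqrt\mu),
\end{equation}
with $Y_2$ taken modulo $2\pi i$, on compact subintervals of the lifetime of $y_\vartheta$. Wherever $R$ is defined, the second pair therefore leaves its encounter at the speed
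\begin{equation}\label{map2}
V'=\tfrac12V\,R(\vartheta_0+3\sqrt\mu\ln V)\,[1+o(1)] .
\end{equation}
This is our second universal map. The singular point enters it only through the shift $\vartheta_0$.

If $R(\vartheta)<3$, then after the encounter $\dot\zeta_2\approx-R$ and $\dot\zeta_1=\Rea\dot{\tilde Z}-\dot\zeta_2/2\approx-(3-R)/2$ are both negative. At a large fixed time, both $e^{\zeta_j}$ are small. All later change of the velocities is then $O(e^{\zeta_1}+e^{\zeta_2})$, so the three waves separate forever.

If $\vartheta$ is near $\vartheta_c$, use the coordinates (\ref{blow}) for the second pair. By Eq. (\ref{conv}), the orbit crosses a section $r=\mathrm{const}\ll1$ transversally, near the equilibrium with $E=0$. For small $\alpha>0$, the orbits $y_{\vartheta_c\pm\alpha}$ lie on opposite sides of the stable branch in $\mathcal M$. They leave along different branches $\Gamma_\pm$, so they have opposite signs of $b$ at the section. For all large $k$, the same is true of the three-wave solutions with $\vartheta=\vartheta_c+2\pi k\pm\alpha$. Between these two values of $s$, $b$ at the section is continuous. Its first zero is a collision that is a limit of orbits with $b\ne0$, so it is a singular point. Letting $\alpha\to0$ slowly with $k$, and using Eq. (\ref{rstar}), we obtain the scaling laws:

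\medskip\noindent
(III) \emph{Let $N=3$, let $\varepsilon$ be noncritical, and let $s_0$ be a singular point of order $m$ at which the first pair collides. On each side of $s_0$ there are constants $C>0$ and $\vartheta_0$ with the following properties, where $V=C|s-s_0|^{-m/l}$ and $\vartheta$ is given by Eq. (\ref{theta}). If $s\to s_0$ with $\vartheta$ modulo $2\pi$ in a compact part of the nonempty open set $\{R<3\}$, the waves separate forever, with exit velocities}
\begin{equation}\label{exit}
|\dot\zeta_1|_\infty\sim\tfrac14V[3-R(\vartheta)],\qquad |\dot\zeta_2|_\infty\sim\tfrac12VR(\vartheta).
\end{equation}
\emph{There are also singular points $s_k\to s_0$, at which the second pair collides, with}
\begin{equation}\label{ratio}
|s_k-s_0|\sim\mathrm{const}\cdot q^k,\qquad
q=\exp\!\left[-\frac{\pi(\sqrt{9+8\varepsilon}-1)}{3m\sqrt{1+\varepsilon}}\right].
\end{equation}
\emph{The same holds with the pairs exchanged.}
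\medskip

Thus the windows (\ref{exit}) repeat geometrically around every singular point. From one window to the next, the exit velocities grow asymptotically by the factor $\exp[2\pi/(3\sqrt{1+\varepsilon})]$, which does not even depend on $m$.

It remains to find one singular point. As in the two-wave simulations of \cite{ZHY08}, release identical waves from rest and use a phase difference as the control parameter:
\begin{equation}\label{ic}
e^{\zeta_j(0)}=A_j,\quad A_1>A_2>0,\qquad \dot Y_j(0)=0,\qquad \psi_1(0)=s,\quad\psi_2(0)=0 .
\end{equation}
At $s=0$ the solution is real, so it does not depend on $\varepsilon$. With $\Omega^2=(A_1+A_2)/2$, it is
\begin{equation}
e^{\zeta_1}=\frac{2\Omega^2A_1B_2}{B_1^2},\quad e^{\zeta_2}=\frac{2\Omega^2A_2B_1}{B_2^2},\qquad
B_1=A_2+A_1\cos\Omega\tau,\quad B_2=A_1+A_2\cos\Omega\tau .
\end{equation}
At the first zero of $B_1$, we have $r\to0$ and $u\to\sqrt2$, while $E\propto B_2^{-3/2}$ stays regular. So this is a collision. The variations $p_1=\partial_s\psi_1$ and $p_2=-\partial_s\psi_2$ satisfy
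\begin{equation}
\ddot p_1=\mu(e^{\zeta_1}p_1+\tfrac12e^{\zeta_2}p_2),\qquad \ddot p_2=\mu(e^{\zeta_2}p_2+\tfrac12e^{\zeta_1}p_1),
\end{equation}
and start from $(1,0)$ with zero slopes. Hence $p_1\ge1$. A variation tangent to $b=0$ would have $p_1\to0$, so $s=0$ is a singular point with $m=1$.

Let $\mathcal K$ be the closure of the set of singular points. By (III), every singular point is a limit of others, so $\mathcal K$ has no isolated points. Every singular point is also a limit of open windows of escaping solutions. These windows do not meet $\mathcal K$, so $\mathcal K$ contains no interval. Together with Eq. (\ref{exit}), this proves:

\medskip\noindent
(IV) \emph{For every $\varepsilon>-1$ outside a discrete set, and in particular for all $\varepsilon\ne0$ in $(-1,2)$, the initial conditions (\ref{ic}) scatter fractally. The set $\mathcal K$ contains $s=0$ and is perfect and nowhere dense. Both exit velocities are unbounded in every neighborhood of each of its points, and the laws (\ref{exit}) and (\ref{ratio}) hold at every singular point.}
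\medskip

Each generation of singular points adds one more bounce of the middle wave. To carry this structure to Eq. (\ref{GNLS}), choose finitely many closed windows from any generations, and a time by which the velocities in all of them are close to their exit values. By (I), once $d$ is large, the GNLS solutions follow the same bounces up to that time and reach the same scaled velocities, with arbitrarily small error. The phase-slip sequences obtained from (II) carry over in the same way.

In summary, the universal map for weak interactions has been proved for $N$ waves, and its fractal is controlled by the sign of $\varepsilon\kappa$. Three waves have a further mechanism, described by the map (\ref{map2}), which yields a Cantor set of singularities and exact scaling laws for both signs of $\varepsilon$. We have not treated the critical values of $\varepsilon$ or infinite depth for $N>3$, and our statements about the GNLS equations cover finite intervals of the slow time only. Nonlinearities for which pairs of pulses interact regularly, such as sub-cubic powers, thus give fractal scattering once a third pulse is present.

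\end{document}
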